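# The Hopf decomposition for Borel groupoids and the sharp form of Maharam's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avraham-Re'em and Peterzil developed the Hopf decomposition for nonsingular actions of locally compact groups and determined the structure of the dissipative part. We extend their results to all Borel groupoids with a Haar system and prove the structure theorem with no measure and no exceptional set. This answers their Shelah–Weiss question. For group actions we refine the decomposition into three parts. The new middle part is exactly the set on which Maharam's theorem fails. It occurs for every non-unimodular group, contrary to their Theorem D, and we determine its structure. We also prove Maharam's theorem for actions on von Neumann algebras.

## 1. Introduction

Write $\mathbb R_+=(0,\infty)$. Let $G$ be a locally compact second countable group with left Haar measure $\lambda$. Put $m(B)=\lambda(B^{-1})$ and $\Delta=d\lambda/dm$. (The modular function of [AP] is $1/\Delta$.) Let $(X,\mu)$ be a nonsingular $G$-space, with strict Radon–Nikodym cocycle $\nabla_g=d(\mu\circ g)/d\mu$. For integrable $f>0$ put
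$$S_f(x)=\int_G\nabla_g(x)f(gx)\,d\lambda(g),\qquad N_f(x,t)=\lambda\{g:\nabla_g(x)f(gx)>t\},$$
so that $S_f(x)=\int_0^\infty N_f(x,t)\,dt$. The *Maharam extension* is the action $g(x,t)=(gx,t/\nabla_g(x))$ on $X\times\mathbb R_+$.

### Previous results

The most general results I know for group actions are in [AP]; see also [AIM, §4.10] and the recent summary in [AB, §3]. They extend work of Hopf, Halmos, Krengel, Rosiński, Maharam [Mah], Schmidt [Sc] and Kaimanovich [Kai].

* The dissipative part $D=\{S_f<\infty\}$ does not depend on $f$, and its complement is characterized by recurrence [AP, Theorems A, B].
* An action is totally dissipative iff, modulo null sets, it is smooth with compact stabilizers. Equivalently, it is a *Krengel space* $\{(w,gK_w):w\in W,\ g\in G\}$ for a Borel family of compact subgroups $K_w$ [AP, Theorems C, G].
* Theorem D of [AP] asserts that a conservative action has a conservative Maharam extension, and that for a.e. $x$ we have $N_f(x,t)=\infty$ for some $t$.

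The last assertion, as stated in the arXiv version, requires unimodularity.

**Example.** Let the group of maps $x\mapsto ax+b$, $a>0$, act on $(\mathbb R,\mathrm{Leb})$. Then $d\lambda=a^{-2}da\,db$ and $\nabla=a$, so
$$N_f(x,t)=\int_0^\infty \mathrm{Leb}\{f>t/a\}\,a^{-2}da=\|f\|_1/t.$$
Thus $S_f=\infty$ and the action is conservative. But $N_f$ is finite, and the Maharam extension $(x,t)\mapsto(ax+b,t/a)$ is simply transitive, hence totally dissipative. The step that fails in [AP] is the substitution $g\mapsto g^{-1}$ in the proof of (2)⇒(3).

Measure-free results go back to Shelah and Weiss [SW] for a single automorphism. Ramsay [Ra2] proved a Glimm-type dichotomy for a class of Polish groupoids. Miller [Mi] treated countable Borel equivalence relations with a prescribed cocycle. Proper Borel groupoids, and the fact that their orbit spaces are countably separated, come from [Co] and [ADR, §2.1].

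### Results for groupoids

Let $\mathcal G$ be a standard Borel groupoid with unit space $X$, source $s$, range $r$, orbit relation $E$ and isotropy groups $K_x$. A *Haar system* is a Borel family of measures $m_x$ on $s^{-1}(x)$ such that
$$\int F(\eta\gamma)\,dm_{r\gamma}(\eta)=\int F\,dm_{s\gamma},$$
and such that $\int\omega\,dm_x=1$ for all $x$, for some Borel $\omega>0$. Examples are countable Borel equivalence relations, second countable locally compact groupoids with Haar system, and group actions. For an action, $(g,x)$ is an arrow from $x$ to $gx$ and $m_x=m$.

For Borel $\varphi\ge0$ on $X$, the function
$$P\varphi(x)=\int\varphi(r\gamma)\,dm_x(\gamma)$$
is constant on orbits. We use the following terms.

* A Borel set $A$ is *Haar-transient* if $P1_A<\infty$ everywhere.
* $\mathcal G$ is *proper* if $Ph\equiv1$ for some Borel $h:X\to[0,\infty]$. An invariant Borel set is proper if the restriction of $\mathcal G$ to it is.
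* $E$ is *smooth* if the orbits are the fibres of a Borel map to a standard Borel space.
* $K_x$ is *compact* if its Borel structure comes from a compact metrizable group topology. In the examples above this is the usual notion.

For a $\sigma$-finite measure $\mu$ on $X$ put $\mu\circ m=\int m_x\,d\mu(x)$. The measure $\mu$ is *quasi-invariant* if inversion preserves the class of $\mu\circ m$. It is *conservative* if moreover all Haar-transient sets are null. It is *properly ergodic* if it is nonzero and ergodic and all orbits are null.

**Theorem 1 (measure-free structure theorem).** *The following are equivalent.*

1. *$\mathcal G$ is proper.*
2. *$X$ is a countable union of Haar-transient sets.*
3. *$E$ is smooth and every $K_x$ is compact.*
4. *There is a Borel transversal $W$, with Borel selector $\pi:X\to W$ and all $K_w$ compact, such that $\mathcal G$ is Borel isomorphic over $X$ to*
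$$\{(y,k,x):\pi y=\pi x,\ k\in K_{\pi x}\},\qquad (z,k',y)(y,k,x)=(z,k'k,x).$$
5. *$X$ carries no nonzero conservative measure.*

A *cocycle* is a Borel homomorphism $\Psi:\mathcal G\to\mathbb R_+$. The skew product $\mathcal G_\Psi$ has unit space $X\times\mathbb R_+$, arrows $(\gamma,t)$ from $(s\gamma,t)$ to $(r\gamma,t/\Psi(\gamma))$, and the lifted Haar system. A cocycle $\delta$ is a *modulus* of $\mu$ if
$$\int F(\gamma^{-1})\,d(\mu\circ m)=\int F\delta\,d(\mu\circ m)\qquad(F\ge0).\tag{1}$$
Every quasi-invariant measure has a modulus after a null set of units is deleted [Hn, Ra1]. Put
$$S_f(x)=\int\delta(\gamma)f(r\gamma)\,dm_x(\gamma).$$
For a group action the modulus is $\delta=\Delta\nabla$, and $S_f$ agrees with the earlier definition.

**Theorem 2 (Hopf and Maharam theorems, with a converse).** *Let $\mu$ have modulus $\delta$. There is an invariant Borel partition $X=C\sqcup D$, into the conservative and dissipative parts, such that:*

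*(a) $D=\{S_f<\infty\}$ mod $\mu$ for every integrable $f>0$.*

*(b) $D$ is proper, so Theorem 1 describes it. Modulo $\mu$ it contains every Haar-transient set and every proper invariant set.*

*(c) The dissipative part of $\mathcal G_\delta$ is $D\times\mathbb R_+$.*

*(d) For every Borel $A\subset C$, every $\varepsilon>0$ and every cocycle $\Psi$,*
$$m_x\{\gamma:\ r\gamma\in A,\ |\log\delta(\gamma)|<\varepsilon,\ \Psi(\gamma)\ge1\}=\infty\quad\text{for a.e. }x\in A.$$

*Conversely, with no measure given:*

*(e) Suppose all $K_x$ are compact, and let $\Psi$ be a cocycle. Exactly one of the following holds: $\mathcal G_\Psi$ is proper, or $\Psi$ is the modulus of a properly ergodic (hence conservative) $\sigma$-finite measure.*

For actions, $\mathcal G_\delta$ is the extension that describes the core of the crossed product, as in [BDV]. The classical Maharam extension is $\mathcal G_\nabla$.

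### Results for group actions

**Theorem 3 (three-part Hopf decomposition).** *Every nonsingular $G$-space has an essentially unique invariant partition $X=D\sqcup C_{\rm cr}\sqcup C_\infty$, depending only on the class of $\mu$, with the following property. For every integrable $f>0$ and a.e. $x$:*

* *If $x\in D$, then $\int_0^\infty N_f(x,t)\,dt<\infty$. In particular $tN_f(x,t)\to0$ as $t\to0$ and as $t\to\infty$.*
* *If $x\in C_{\rm cr}$, then $N_f(x,t)<\infty$ for all $t$, and $tN_f(x,t)$ has a limit point in $(0,\infty)$ both as $t\to0$ and as $t\to\infty$.*
* *If $x\in C_\infty$, then $N_f(x,t)=\infty$ for all $t<f(x)$.*

*The set $C_\infty\times\mathbb R_+$ is the conservative part of the Maharam extension. It is also the conservative part of $\mathcal G_\Delta$, that is, of the action $g(x,t)=(gx,t/\Delta(g))$.*

We call $C_{\rm cr}$ the *critical part*. To describe it, take a Krengel space over $W$, an aperiodic Borel automorphism $T$ of $W$, and a Borel map $a:W\to G$ with
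$$a(w)K_{Tw}a(w)^{-1}=K_w,\qquad \Delta(a(w))\ge2.$$
The Borel automorphism $\widehat T(w,gK_w)=(Tw,ga(w)K_{Tw})$ commutes with $G$. The function $\beta(w,gK_w)=\Delta(g)$ satisfies $\beta\circ\widehat T\ge2\beta$, so $\{\beta\ge1>\beta\circ\widehat T^{-1}\}$ is a Borel transversal for $\widehat T$. Hence the quotient by $\widehat T$ is a standard Borel $G$-space with compact stabilizers. We call it a *spiral space over $T$*.

**Theorem 4 (structure of the critical part).** *Let $G$ be non-unimodular.*

*(a) For a Borel $G$-space $Y$, the groupoid $\mathcal G_\Delta$ is proper iff there is an invariant Borel partition $Y=Y_1\sqcup Y_2$ such that:*

* *$Y_1$ is smooth, and each of its stabilizers $H$ is noncompact with $\Delta|_H$ a proper map;*
* *$Y_2$ is a spiral space.*

*(b) Quasi-invariant measure classes on a spiral space correspond bijectively to those of $T$. The correspondence preserves conservativity and ergodicity in both directions.*

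*Hence, modulo null sets, $X=C_{\rm cr}$ iff $X$ is the disjoint union of a bundle of coset spaces $G/H$, with $H$ as above, and a spiral space over a conservative transformation.*

**Corollary 5.** *The Maharam extension of every conservative $G$-space is conservative iff $G$ is unimodular. Every non-unimodular $G$ has a free, properly ergodic action whose Maharam extension is totally dissipative.*

**Corollary 6.** *Let $X$ be a Borel $G$-space with compact stabilizers, let $A\subset X$ be Borel, and let $Y=\{x:\lambda\{g:x\in gA\}>0\}$.*

*(a) If $A$ is null for every properly ergodic quasi-invariant measure, then $Y$ is a Krengel space. In particular $Y=GB$ for a Borel set $B$ whose return sets $\{g:x\in gB\}$ are all relatively compact.*

*(b) $A$ is null for every properly ergodic invariant $\sigma$-finite measure iff $Y$ is a Krengel space (for unimodular $G$) or a spiral space (for non-unimodular $G$).*

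Part (a) answers the question in the concluding section of [AP] affirmatively. There the action is free and the hypothesis gives $Y=GA$.

Section 7 treats von Neumann algebras. Parts (a) and (b) of Theorem 2 adapt classical arguments to groupoids. To my knowledge the following are new: the full equivalence in Theorem 1, Theorem 2(c)–(e) in this generality, Theorems 3 and 4 with their corollaries, and Theorem 9(b).

### Standard tools

We use the theorems of Lusin–Novikov, Jankov–von Neumann and Kuratowski–Ulam [Ke], together with the following.

**T1** [Mac, Theorem 7.1]. A standard Borel group with a right-invariant probability measure is compact.

**T2** [Ke, 14.12, 17.39, 18.7]. A map with analytic graph is Borel. Equivalence of probability measures is a Borel relation. A Borel set whose sections have positive measure for a Borel family of probability measures contains the graph of a Borel function.

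**T3** [Kal, Chapter 1]. Densities and disintegrations of Borel families of finite measures can be chosen jointly Borel.

**T4** (Kechris; see [Ga, 5.4.11]). A smooth equivalence relation has a Borel selector if there is a Borel family of probability measures $q_x$, carried by the class of $x$, with $q_x\sim q_y$ for equivalent $x,y$.

**T5** [HKL]. Let $E_0$ be eventual equality on $2^{\mathbb N}$. If a Borel equivalence relation $F$ is not smooth, there is a Borel injection $\phi$ with $aE_0b\iff\phi(a)F\phi(b)$.

**T6** (Wagh; see also [Sl]). For every $L>0$, a free Borel flow has a Borel cross-section meeting each orbit in a bi-infinite sequence with gaps at least $L$.

## 2. Proof of Theorem 1, conditions 1–4

Let $q_x=r_*(\omega m_x)$. This probability measure is carried by the orbit of $x$. It is equivalent to $r_*m_x$, which depends only on the orbit. Thus $xEy$ iff $q_x\sim q_y$, and $E$ is Borel by T2.

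Split $m_x$ into countably many finite measures according to the size of $\omega$. By T3 there is a Borel $\rho:X^2\to[0,\infty]$ with
$$r_*m_x=\rho(x,\cdot)\,q_x.$$
We claim that
$$K_x\text{ compact}\ \Longrightarrow\ 0<\rho(x,\cdot)<\infty\quad q_x\text{-a.e.}\tag{2}$$
Positivity is clear. Let $\kappa_x$ be the Haar probability measure of $K_x$. The function $\gamma\mapsto\int\omega(\gamma k)\,d\kappa_x(k)$ on $s^{-1}(x)$ is positive, has $m_x$-integral 1, and depends only on $r\gamma$. So $r_*m_x$ is $\sigma$-finite, which proves (2).

**1⇒2.** Given $h$, put $h'(x)=\int h(r\eta)\omega(\eta^{-1})\,dm_x(\eta)$. Then $h'>0$ everywhere, and
$$Ph'(x)=\iint h(r\xi)\,\omega(\gamma\xi^{-1})\,dm_x(\gamma)\,dm_x(\xi)=1.$$
The sets $\{h'>1/n\}$ are Haar-transient and cover $X$.

**2⇒1.** If Haar-transient sets $A_1,A_2,\dots$ cover $X$, put $\varphi=\sum_n2^{-n}1_{A_n}/(1+P1_{A_n})$. Then $0<P\varphi\le1$, and $h=\varphi/P\varphi$ works.

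**1⇒3.** Consider the probability measures $p_x=(h\circ r)m_x$. Right translation by $\gamma$ carries $p_{r\gamma}$ to $p_{s\gamma}$. So the Borel map $x\mapsto r_*p_x$ is constant on orbits. It separates orbits, since $r_*p_x$ is carried by the orbit of $x$.

Fix $x$ and choose a universally measurable section $j$ of $r|_{s^{-1}(x)}$. The map $\gamma\mapsto j(r\gamma)^{-1}\gamma\in K_x$ commutes with right translation by $K_x$. It therefore sends $p_x$ to a right-invariant probability measure, and T1 applies.

**3⇒1.** T4 gives a Borel selector $\pi$. Put $h(y)=1/\rho(\pi y,y)$. By (2), $Ph(x)=\int h\,d(r_*m_{\pi x})=1$.

**1 and 3⇒4.** Let $W=\pi(X)$. By T3, disintegrate $p_w$ over $r$ into measures $p_w^y$ that are jointly Borel in $(w,y)$.

Since $p_w$ is $K_w$-invariant, $p_w=\int\gamma\kappa_w\,dp_w(\gamma)$. Here $\gamma\kappa_w$ depends only on $r\gamma$ and is carried by its fibre. Uniqueness of disintegration gives $p_w^{r\gamma}=\gamma\kappa_w$ for $p_w$-a.e. $\gamma$. Hence $\kappa_w=\int\gamma^{-1}p_w^{r\gamma}\,dp_w(\gamma)$ is Borel in $w$.

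The map $x\mapsto\gamma\kappa_{\pi x}$, where $\gamma$ is any arrow from $\pi x$ to $x$, has analytic graph and so is Borel. By T2 there is a Borel choice of arrows $\sigma(x)$ from $\pi x$ to $x$. The required isomorphism is
$$\gamma\mapsto\big(r\gamma,\ \sigma(r\gamma)^{-1}\gamma\,\sigma(s\gamma),\ s\gamma\big).$$

The implications 4⇒3 and 2⇒5 are immediate. We prove 5⇒3 at the end of Section 4.

For a group action, write $\sigma(x)=(g(x),\pi x)$. Then $x\mapsto(\pi x,g(x)K_{\pi x})$ is an isomorphism onto a Krengel space. So the proper Borel $G$-spaces are exactly the Krengel spaces.

## 3. Proof of Theorem 2(a)–(d)

**Parts (a) and (b).** Taking $F(\gamma)=\varphi(s\gamma)f(r\gamma)$ in (1) gives
$$\int f\,P\varphi\,d\mu=\int\varphi\,S_f\,d\mu\qquad(f,\varphi\ge0).\tag{3}$$
If $f>0$ then $S_f>0$. Hence
$$\mu(A)=0\iff P1_A=0\text{ a.e.}\tag{4}$$

Fix an integrable $f_0:X\to\mathbb R_+$ and put $D=\{S_{f_0}<\infty\}$. The identity $S_{f_0}(s\gamma)=\delta(\gamma)S_{f_0}(r\gamma)$ shows that $D$ is invariant. It also shows that $h=f_0/S_{f_0}>0$ satisfies $Ph=1$ on $D$. So $D$ is proper.

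By (3), $\int_DhS_f\,d\mu=\int_Df\,d\mu$. Thus
$$S_f<\infty\text{ a.e. on }D\quad\text{for every integrable }f\ge0.\tag{5}$$
Exchanging the roles of $f$ and $f_0$ proves (a).

If $A$ is Haar-transient, apply (3) to $f_0$ and $\varphi=1_A/(1+P1_A)$. Since $P\varphi\le1$, we get $A\subset D$ mod $\mu$. Together with 1⇒2 of Theorem 1, this proves (b). In particular $D$ depends only on the class of $\mu$.

The next lemma is a form of the ranking argument of [Mah], [Kai] and [AP].

**Lemma 7.** *For a Borel set $A$ and a cocycle $\Psi$, let*
$$A_n=\{x\in A:\ m_x\{\gamma:r\gamma\in A,\ \Psi(\gamma)\ge1\}\le n\}.$$
*Then $P1_{A_n}\le n$ everywhere.*

*Proof.* Fix $x$, and let $\nu$ be the image of $m_x|_{r^{-1}A}$ under $\Psi$. Suppose $s\gamma=x$ and $r\gamma\in A$. By invariance of the Haar system, $r\gamma\in A_n$ iff $\Psi(\gamma)$ lies in
$$J=\{t:\nu([t,\infty))\le n\}.$$
The set $J$ is empty or an increasing countable union of half-lines $[t,\infty)$ with $t\in J$. Hence $P1_{A_n}(x)=\nu(J)\le n$. ∎

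**Lemma 8.** *On $\mathcal G_\Psi$, the measure $\mu\otimes dt/t$ has modulus $\delta$, and $\mu\otimes dt$ has modulus $\delta/\Psi$. There is an invariant Borel set $D_\Psi\subset X$ such that $D_\Psi\times\mathbb R_+$ is proper and is the dissipative part of $\mathcal G_\Psi$. Moreover $D\subset D_\Psi$ mod $\mu$.*

*Proof.* The moduli follow from (1) by rescaling $t$.

Let $\widetilde D$ be the dissipative part given by (b). Each map $(x,t)\mapsto(x,ut)$ is a nonsingular automorphism of $\mathcal G_\Psi$, so it preserves $\widetilde D$ modulo null sets. By Fubini, almost every section $\widetilde D_x$ is null or conull. Let $D_\Psi$ be the set of $x$ for which it is conull. This set is Borel and invariant.

If $Ph=1_{\widetilde D}$, then $h'(x,t)=\int_1^2h(x,ut)\,du$ satisfies $Ph'=1$ everywhere on $D_\Psi\times\mathbb R_+$. The last assertion holds because $D\times\mathbb R_+$ is proper. ∎

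**Part (c).** On $\mathcal G_\delta$ the measure $\mu\otimes dt$ has modulus 1. Apply (5) there to the indicator of $\{(x,t):t<f_0(x)\}$. For a.e. $x\in D_\delta$ we obtain
$$m_x\{\gamma:\delta(\gamma)f_0(r\gamma)>t\}<\infty$$
for a.e. $t$, hence for all $t$ by monotonicity. Now use Lemma 7 with $A=X$ and $\Psi(\gamma)=\delta(\gamma)f_0(r\gamma)/f_0(s\gamma)$. It shows that almost all of $D_\delta$ is covered by countably many Haar-transient sets. So $D_\delta=D$ mod $\mu$.

**Part (d).** Apply Lemma 7 in $\mathcal G_\delta$ to the set $A\times(1,e^\varepsilon)$ and the lift of $\Psi$. By (b) and (c), the resulting Haar-transient sets are null. So for a.e. $(x,t)\in A\times(1,e^\varepsilon)$,
$$m_x\{\gamma:r\gamma\in A,\ t/\delta(\gamma)\in(1,e^\varepsilon),\ \Psi(\gamma)\ge1\}=\infty.$$
Every such $\gamma$ has $|\log\delta(\gamma)|<\varepsilon$. ∎

## 4. Proof of Theorem 2(e), and the end of Theorem 1

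An ergodic measure for a smooth relation is carried by one orbit. So a properly ergodic measure with modulus $\Psi$ is conservative by (b). By (c), $\mathcal G_\Psi$ is then not proper.

Conversely, suppose $\mathcal G_\Psi$ is not proper. A Borel homomorphism from a compact metrizable group to $\mathbb R_+$ is continuous, hence trivial. So $\Psi(\gamma)=\Psi(r\gamma,s\gamma)$ for a Borel function on $E$. The isotropy groups of $\mathcal G_\Psi$ are compact. By Section 2, its orbit relation $\widetilde E$ is Borel and not smooth.

By T5 there is an embedding $\phi=(\phi_1,\phi_2)$ of $E_0$ into $\widetilde E$. In particular,
$$aE_0b\ \Longrightarrow\ \Psi(\phi_1b,\phi_1a)=\phi_2(a)/\phi_2(b).\tag{6}$$

*Step 1: we may assume that $\phi_1$ embeds $E_0$ into $E$.*

Let $R=\{(a,b):\phi_1(a)E\phi_1(b)\}$. Each $R$-class is Borel and $E_0$-invariant, hence meagre or comeagre. On the $R$-class of $a$, the level sets of the Borel function $b\mapsto\phi_2(b)\Psi(\phi_1b,\phi_1a)$ are exactly the $E_0$-classes, which are countable. An $E_0$-invariant Borel function is constant on a comeagre set. So every $R$-class is meagre, and $R$ is meagre by Kuratowski–Ulam.

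We now use the usual Mycielski construction. Take symmetric dense open sets $U_0\supset U_1\supset\cdots$ whose intersection misses $R$. Choose inductively distinct words $u_n^0,u_n^1$ of equal length such that
$$[vu_n^0]\times[v'u_n^1]\subset U_n$$
for all words $v,v'$ of the form $u_0^{i_0}\cdots u_{n-1}^{i_{n-1}}$. Brackets denote cylinders, and the choice is made by extending the two words once for each pair $(v,v')$.

The injection $\psi(a)=u_0^{a_0}u_1^{a_1}\cdots$ preserves $E_0$. It sends pairs outside $E_0$ into $\bigcap U_n$. Replace $\phi$ by $\phi\circ\psi$. Then (6) still holds, and $aE_0b$ iff $\phi_1(a)E\phi_1(b)$. By (6) and the injectivity of $\phi$, the map $\phi_1$ is injective.

*Step 2: construction of the measure.*

Identify $2^{\mathbb N}$ with the Borel set $\Sigma=\phi_1(2^{\mathbb N})$, and let $\nu$ be the fair coin-tossing measure on it. By Lusin–Novikov, the saturation $[\Sigma]$ is Borel and there is a Borel map $\pi:[\Sigma]\to\Sigma$ with $\pi(y)Ey$. For $a\in\Sigma$ put
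$$\mu_a=\phi_2(a)^{-1}\,r_*(\Psi m_a).$$
By (6), $\mu_a=\mu_b$ whenever $aEb$. Define
$$\mu=\int_\Sigma\mu_a|_{\pi^{-1}(a)}\,d\nu(a).$$

With respect to the finite measure $\int q_a|_{\pi^{-1}(a)}\,d\nu(a)$, the measure $\mu$ has density $\Psi(y,\pi y)\rho(\pi y,y)/\phi_2(\pi y)$. By (2), $\mu$ is $\sigma$-finite.

The set of $a$ with $\mu_a(\pi^{-1}a)>0$ meets every $E_0$-class. So it is not $\nu$-null, and $\mu\ne0$. An invariant Borel set $B$ with $\nu(B\cap\Sigma)=0$ is $\mu$-null. Since $\nu$ is ergodic and nonatomic, $\mu$ is properly ergodic.

*Step 3: the modulus.* We have
$$\int F\,d(\mu_a\circ m)=\phi_2(a)^{-1}\iint F(\xi\eta^{-1})\Psi(\eta)\,dm_a(\xi)\,dm_a(\eta).$$
Exchanging $\xi$ and $\eta$ shows that $\mu_a$ satisfies (1) with $\delta=\Psi$. Let $B_{ab}=\{\gamma:\pi s\gamma=a,\ \pi r\gamma=b\}$. With sums over the $b\in\Sigma$ equivalent to $a$,
$$\int F(\gamma^{-1})\,d(\mu\circ m)=\int\sum_b\int_{B_{ab}}F(\gamma^{-1})\,d(\mu_a\circ m)\,d\nu(a)=\int\sum_b\int_{B_{ba}}F\Psi\,d(\mu_b\circ m)\,d\nu(a).$$
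Since $\nu$ is $E_0$-invariant, we may exchange $a$ and $b$ in the summand. The result is $\int F\Psi\,d(\mu\circ m)$. This proves (e). ∎

**Proof of 5⇒3 in Theorem 1.** Suppose some $K_x$ is not compact. The measure $q_x\circ m$ is equivalent to the image of $m_x\otimes m_x$ under $(\xi,\eta)\mapsto\xi\eta^{-1}$, so $q_x$ is quasi-invariant. If $q_x(A)>0$ for a Haar-transient $A$, then $h=1_A/P1_A(x)$ makes the orbit of $x$ proper, contradicting 1⇒3. So $q_x$ is conservative.

If all $K_x$ are compact and $E$ is not smooth, apply Theorem 2(e) with $\Psi=1$. ∎

## 5. Proof of Theorem 3

**The Maharam extension.** Apply Theorem 2(c) to two different spaces.

* On $\mathcal G_\nabla$, the measure $\mu\otimes dt$ has modulus $\Delta$. So the action $g(x,t,u)=(gx,\ t/\nabla_g(x),\ u/\Delta(g))$ has dissipative part $D_\nabla\times\mathbb R_+^2$.
* On $\mathcal G_\Delta$, the measure $\mu\otimes du/u$ has modulus $\delta=\Delta\nabla$. So the action $g(x,v,u)=(gx,\ v/\delta(g,x),\ u/\Delta(g))$ has dissipative part $D_\Delta\times\mathbb R_+^2$.

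The substitution $v=tu$ is a nonsingular isomorphism between these actions over $X$. Hence $D_\nabla=D_\Delta$ mod $\mu$. Enlarge $D_\Delta$ by an invariant null set so that it contains $D$, and put
$$C_{\rm cr}=D_\Delta\setminus D,\qquad C_\infty=X\setminus D_\Delta.$$
It remains to verify the three behaviours of $N=N_f$. They are mutually exclusive, which gives uniqueness.

**On $D$.** Here $\int_0^\infty N(x,t)\,dt=S_f(x)<\infty$. The limits follow because $N$ is monotone in $t$.

**On $C_\infty$.** Fix rationals $c,\varepsilon>0$. Apply Theorem 2(d) in $\mathcal G_\nabla$, with modulus $\Delta$ and $\Psi=1$, to the set $(C_\infty\cap\{f>c\})\times(1,e^\varepsilon)$. For a.e. $x\in C_\infty$ with $f(x)>c$, the set
$$\{g:f(gx)>c,\ \nabla_g(x)>e^{-\varepsilon},\ |\log\Delta(g)|<\varepsilon\}$$
has infinite $m$-measure, hence infinite $\lambda$-measure. So $N(x,ce^{-\varepsilon})=\infty$. Let $c\uparrow f(x)$ and $\varepsilon\downarrow0$.

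**On $C_{\rm cr}$.** Apply (5) in $\mathcal G_\nabla$ to the indicator of $\{t<f(x)\}$. Its Hopf integral is exactly $N(x,t)$. So for a.e. $x\in C_{\rm cr}$, $N(x,t)$ is finite for all $t$.

Put $U(x,t)=tN(x,t)$. The cocycle identity and $\lambda(Bh)=\Delta(h)\lambda(B)$ give
$$U(x,t\nabla_h(x))=\delta(h,x)\,U(hx,t).\tag{7}$$
Almost all of $C_{\rm cr}$ is covered by the countably many sets
$$A=\{x\in C_{\rm cr}:f(x)>1/n,\ 1/n\le U(x,c)\le n\},\qquad c\in\mathbb Q_{>0},\ n\in\mathbb N.$$
Fix one of them and a typical $x\in A$. Let $H=\{h:hx\in A,\ |\log\delta(h,x)|<1\}$. By Theorem 2(d) with $\Psi=\nabla^{\pm1}$, both $H\cap\{\nabla_h(x)\ge1\}$ and $H\cap\{\nabla_h(x)\le1\}$ have infinite $m$-measure.

For $L>1$, the set $H\cap\{1/L\le\nabla_h(x)\le L\}$ has $\lambda$-measure at most $N(x,1/(Ln))<\infty$. On this set $\Delta\ge1/(eL)$, so its $m$-measure is finite too. Hence $\nabla_h(x)$ takes arbitrarily large and arbitrarily small values on $H$.

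By (7), $1/(en)\le U(x,c\nabla_h(x))\le en$ for all $h\in H$. This gives the required limit points. ∎

## 6. Proof of Theorem 4 and the corollaries

Stabilizers of Borel $G$-spaces are closed and depend on the point in a Borel way, and smooth $G$-spaces are Borel bundles of coset spaces; see [AP, §7].

**Theorem 4(a), necessity.** Suppose that $Z=Y\times\mathbb R_+$ is proper for the action $g(y,t)=(gy,t/\Delta(g))$. By Theorem 1, $Q=Z/G$ is standard Borel and the quotient map $\pi:Z\to Q$ has a Borel section. Define a Borel flow on $Q$ by
$$\theta_u\pi(y,t)=\pi(y,e^{-u}t).$$
Its orbits correspond to the $G$-orbits in $Y$. The stabilizer of $\pi(y,t)$ under the flow is $\log\Delta(G_y)$, which is therefore closed. The group $G_y\cap\ker\Delta$ is the stabilizer of $(y,t)$, so it is compact. By the open mapping theorem, $\Delta|_{G_y}$ is proper.

Let $Y_1$ be the set of $y$ with $G_y$ noncompact, and let $Y_2=Y\setminus Y_1$. The flow orbits corresponding to $Y_1$ are periodic or fixed. In a compact metric model of the flow (Varadarajan's theorem) they are compact, and the map sending a point to its orbit in the hyperspace is Borel. So $Y_1$ is smooth.

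Over $Y_2$ the flow is free. Fix $g_0\in G$ with $\Delta(g_0)=e^L>1$. By T6, choose a cross-section $W$ with first return map $Tw=\theta_{\ell(w)}w$, where $\ell\ge L+1$.

Choose Borel lifts $(y_w,t_w)\in Z$ of the points $w\in W$. After translating them by powers of $g_0$, we may assume $1\le t_w<e^L$. Using the arrows $\sigma$ from Section 2, choose a Borel $a:W\to G$ with
$$(y_w,e^{-\ell(w)}t_w)=a(w)\,(y_{Tw},t_{Tw}).$$
Then $\Delta(a(w))=e^{\ell(w)}t_{Tw}/t_w\ge2$. The compact groups $K_w=G_{y_w}$ satisfy $K_w=a(w)K_{Tw}a(w)^{-1}$.

The Borel map $\Phi(w,gK_w)=gy_w$ is equivariant, $\widehat T$-invariant and onto $Y_2$. It is injective on each fibre $\{w\}\times G/K_w$. If $gy_w=g'y_{w'}$, then $w$ and $w'$ lie in one flow orbit, so $w'=T^nw$ for some $n$. Injectivity on the fibre over $w'$ gives $(w',g'K_{w'})=\widehat T^n(w,gK_w)$. Thus $\Phi$ identifies $Y_2$ with a spiral space.

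**Theorem 4(a), sufficiency.** For $(y,t)\in Y_2\times\mathbb R_+$, take the unique lift $\hat y$ of $y$ to the Krengel space with
$$t\beta(\hat y)\ge1>t\beta(\widehat T^{-1}\hat y).$$
This defines an equivariant Borel map from $Y_2\times\mathbb R_+$ to a proper space. Pulling back a function $h$ with $Ph=1$ shows that $Y_2\times\mathbb R_+$ is proper.

The space $Y_1\times\mathbb R_+$ has compact stabilizers. If it were not proper, Theorem 2(e) with $\Psi=1$ would give a properly ergodic measure on it. Since $Y_1$ is smooth, this measure would be carried by $Gy\times\mathbb R_+$ for a single $y$. But $\Delta(G_y)$ is closed, and the orbits in that set are classified by the Borel map
$$(gy,t)\mapsto t\Delta(g)\in\mathbb R_+/\Delta(G_y).$$
So the measure would be carried by one orbit, a contradiction.

**Theorem 4(b).** Let $Y$ be a spiral space over $T$. The Borel map $w\mapsto[w,K_w]$ induces a bijection from $T$-orbits to $G$-orbits. The inverse bijection is also induced by a Borel map $Y\to W$, obtained from the transversal for $\widehat T$. So invariant Borel sets correspond, and so do smooth invariant sets.

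Given a quasi-invariant probability measure on either side, push it to the other side. Then average it over the acting group, using a probability measure equivalent to Haar measure. The result is quasi-invariant and has the corresponding null invariant sets. By (4), a quasi-invariant class is determined by its null invariant sets. This gives the bijection, and it preserves ergodicity.

Both actions have compact stabilizers. By Theorems 1 and 2(b), the dissipative part of each is its largest smooth invariant set modulo null sets. So conservativity is preserved.

The final assertion of Theorem 4 now follows from Lemma 8 and $C_{\rm cr}=D_\Delta\setminus D$. Note that $Y_1$ is always conservative, because its stabilizers are noncompact. ∎

**Proof of Corollary 5.** If $G$ is unimodular, then $\delta=\nabla$ and Theorem 2(c) applies. Otherwise, take the spiral space over an irrational rotation, with $K_w$ trivial and $a(w)=g_0$, where $\Delta(g_0)\ge2$. It is free and properly ergodic, and it is critical by Theorem 4. ∎

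**Proof of Corollary 6.** Suppose $\mu$ has modulus $\Psi$ for the action groupoid. By (1), $d(\mu\circ g)/d\mu=\Psi(g,\cdot)/\Delta(g)$ for a.e. $g$. The elements for which this holds form a subgroup, so it holds for all $g$. Thus $\mu$ is nonsingular in the usual sense, and it is invariant when $\Psi=\Delta$.

We have $Y=\{P1_A>0\}$. By (4), $A$ and $Y$ are null for the same quasi-invariant measures.

For (a), Theorem 2(e) with $\Psi=1$ shows that $Y$ is proper, hence a Krengel space. Take $B=\{(w,uK_w):u\in V\}$, with $V\subset G$ nonempty, open and relatively compact. The return set of $(w,gK_w)$ is $gK_wV^{-1}$, and points outside $Y$ have empty return sets.

For (b), Theorem 2(e) with $\Psi=\Delta$ shows that the hypothesis holds iff $\mathcal G_\Delta$ is proper over $Y$. Now apply Theorem 1 if $G$ is unimodular, and Theorem 4(a) otherwise. ∎

## 7. Actions on von Neumann algebras

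Let $\alpha$ be a continuous action of $G$ on a von Neumann algebra $M$ with separable predual. For $a\in M_+$, let $I_\alpha(a)=\int\alpha_g(a)\,d\lambda(g)$. This is an invariant element of the extended positive cone. Following [CT], call $a$ *integrable* if $I_\alpha(a)$ is bounded. Let $d(\alpha)$ be the join of the supports of the integrable elements. It is an invariant projection, and for $M=L^\infty(X)$ it equals $1_D$.

We use these facts about the core $(\widetilde M,\tau,\theta)$ of $M$ [Ha, HS].

* $\tau$ is a faithful normal semifinite trace, $\tau\circ\theta_u=e^{-u}\tau$, and $\widetilde M^\theta=M$.
* $\alpha$ extends to a continuous $\tau$-preserving action $\widetilde\alpha$ commuting with $\theta$. It is called the Maharam extension in [HM].
* A normal state with support $q$ has a Haagerup density $h$. The projections $e_u=1_{(e^u,\infty)}(h)$ satisfy $e_u\le q$, $\theta_v(e_u)=e_{u+v}$ and $\tau(e_u)=e^{-u}$.

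Put $\widehat\alpha_g=\widetilde\alpha_g\circ\theta_{\log\Delta(g)}$. In the commutative case this is $\mathcal G_\delta$.

**Theorem 9.** *(a) For every faithful normal state $\varphi$, the projection $d(\alpha)$ is the join of the supports of the $a\in M_+$ with $\int\varphi(\alpha_g(a))\,d\lambda(g)<\infty$.*

*(b) $d(\widehat\alpha)=d(\alpha)$. In particular, an action of a unimodular group is integrable iff its extension to the core is.*

*Proof.* (a) Integrable elements satisfy the finiteness condition. Conversely, if $\varphi(I_\alpha(a))<\infty$, then the invariant projections $p_n=1_{[0,n]}(I_\alpha(a))$ increase to 1. Each $p_nap_n$ is integrable. Letting $n\to\infty$ shows that $a$ is supported under $d(\alpha)$.

(b) Write $\widehat I=I_{\widehat\alpha}$. The projection $d(\widehat\alpha)$ is $\theta$-invariant, so it lies in $M$. It dominates $d(\alpha)$, because $\widehat\alpha|_M=\alpha$. Suppose that the invariant projection $q=d(\widehat\alpha)-d(\alpha)$ is nonzero, and take the projections $e_u$ of a state with support $q$. Put
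$$A_u=\widehat I(e_u)\big(1+\widehat I(e_u)\big)^{-1},$$
with the value 1 on any infinite part.

These operators are nonzero and $\widehat\alpha$-invariant. They satisfy $0\le A_u\le q$ and $\theta_v(A_u)=A_{u+v}$. Since $t/(1+t)$ is operator monotone, $A_u$ decreases as $u\to\infty$ to some $A_\infty$.

Let $b$ be $\widehat\alpha$-integrable. From $\tau\circ\widehat\alpha_g=\Delta(g)^{-1}\tau$ we get
$$\tau(b^{1/2}A_ub^{1/2})\le\int\tau\big(b^{1/2}\widehat\alpha_g(e_u)b^{1/2}\big)\,d\lambda(g)=\tau\big(e_u\widehat I(b)e_u\big)\le e^{-u}\|\widehat I(b)\|.$$
So $A_\infty b=0$ for all such $b$. Since $A_\infty\le d(\widehat\alpha)$, it follows that $A_\infty=0$.

Hence $c=A_0-A_1$ is nonzero, for otherwise $A_0=A_n\to0$. By telescoping, $\int\theta_u(c)\,du\le q$. Since $0\le c\le d(\widehat\alpha)$, there is an $\widehat\alpha$-integrable $b$ with $c^{1/2}bc^{1/2}\ne0$. Put
$$a=\int_{\mathbb R}\theta_u(c^{1/2}bc^{1/2})\,du.$$
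Then $0\ne a\le\|b\|q$. Also $a$ is $\theta$-invariant, so $a\in M_+$. Finally,
$$I_\alpha(a)=\int_{\mathbb R}\theta_u\big(c^{1/2}\widehat I(b)c^{1/2}\big)\,du\le\|\widehat I(b)\|\,q.$$
So $a$ is supported under both $d(\alpha)$ and $q$. These projections are orthogonal, a contradiction. ∎
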